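\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\foX}{\mathfrak{X}}
\newcommand{\foP}{\mathfrak{P}}
\newcommand{\foT}{\mathfrak{T}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\im}{\operatorname{im}}
\renewcommand{\Re}{\operatorname{Re}}
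\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Non-K\"ahler degenerations]{Non-K\"ahler degenerations of K3 surfaces and complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every degeneration of K3 surfaces or of complex tori, with an arbitrary central fiber, becomes isomorphic to a Kulikov degeneration over the punctured disk after base change. On the way we construct the limit mixed Hodge structure on $H^2$ for all degenerations of compact complex surfaces.
\end{abstract}

\maketitle

\section*{Introduction}

The basic result on degenerations of K3 surfaces and 2-dimensional complex tori is due to Kulikov \cite{Ku} and Persson--Pinkham \cite{PP}. After base change and bimeromorphic modification, such a degeneration is semistable with trivial canonical bundle, provided the components of the central fiber are algebraic, or at least K\"ahler. Recent accounts keep this hypothesis or a stronger one \cite{AE}, \cite{GJ}, and for good reason: Nishiguchi found degenerations of K3 surfaces with components of class VII for which the conclusion is false (\cite{Ni}, \S4). The Hodge theory of degenerations is restricted in a similar way. Schmid \cite{Sch} needs a polarization, Clemens \cite{Cl77} a K\"ahler total space, and Steenbrink's construction \cite{St} a Hodge decomposition on the components (compare \cite{Ch}).

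Schr\"oer and Siebert \cite{SS} pointed out the lack of general results in the non-K\"ahler case. They classified irreducible $d$-semistable degenerations of primary Kodaira surfaces, as a test case for tori and K3 surfaces. Here we treat these two classes themselves, with no condition on the total space or on the central fiber. Our main result is this: \emph{after base change, every degeneration of K3 surfaces, and every degeneration of complex tori of any dimension, is isomorphic over the punctured disk to a semistable degeneration with trivial canonical bundle and K\"ahler components} (Theorems~\ref{main K3} and \ref{main tori}). So the non-K\"ahler components can always be removed. The isomorphism need not extend meromorphically across the central fiber, and by Nishiguchi's examples this cannot be improved. In particular, finite monodromy implies that the family has a smooth filling after base change (Corollary~\ref{good reduction}). For K3 surfaces this is classical in the projective case, see \cite{KLSV} for a generalization.

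The proof for K3 surfaces rests on two further theorems. The first says that \emph{for every degeneration of compact complex surfaces, the limit Hodge filtration on $H^2$ exists and forms a mixed Hodge structure with the monodromy weight filtration} (Theorem~\ref{LMHS}). The inequality $b^+\leq 2p_g+1$ takes the place of the polarization. Periods alone, however, do not determine a family of nonalgebraic K3 surfaces. One may flop $(-2)$-curves in a sequence of fibers approaching the puncture. The second theorem excludes this for families that extend properly: \emph{two degenerations of K3 surfaces with the same period map are isomorphic over a small punctured disk} (Theorem~\ref{Torelli}). To prove it we locate the K\"ahler cone by estimating self-dual harmonic forms. The classification of class VII surfaces is not used.

Several of our tools have known ancestors. Lemma~\ref{variation} is a form of Clemens' Picard--Lefschetz formula \cite{Cl69}. The norm estimates are modeled on Schmid's. The metrics and volume asymptotics behind them are familiar from polarized Calabi--Yau degenerations \cite{BJ}, \cite{Li}, and the use of Gauduchon metrics to detect K\"ahler classes goes back to Buchdahl \cite{Bu} and Lamari \cite{La}. Once the periods are under control, the new central fibers are supplied by Friedman \cite{Fr}, Friedman--Scattone \cite{FS} and Alexeev--Engel \cite{AE} for K3 surfaces, and by Mumford's construction \cite{Mu} for tori.

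\medskip
There are seven sections. The first recalls what we need on smooth surfaces. Sections 2--4 deal with the monodromy, the norm estimates and the limit mixed Hodge structure. K3 surfaces are treated in Section~5 and tori in Section~6. We close with the criterion for smooth fillings and with two examples.

\section{Smooth surfaces and self-dual forms}

Let $X$ be a compact complex surface, with intersection form $(x,y)$. The holomorphic 2-forms give a subspace $F^2\subset H^2(X,\CC)$ of dimension $p_g$. Together with $F^1=(F^2)^\perp$ it defines a Hodge structure, and $b^+\leq 2p_g+1$ (\cite{BHPV}, Sect.~IV.2). In a smooth family $F^2$ is a holomorphic subbundle, and derivatives of its sections lie in $F^1$.

Choose a hermitian metric on $X$. Write $\|x\|$ for the $L^2$-norm of the harmonic representative of $x\in H^2(X,\CC)$, and $x=x^++x^-$ for the decomposition into self-dual and anti-self-dual parts. Then
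\begin{equation}
\label{CS}
|(x,y)|\leq\|x^+\|\|y^+\|+\|x^-\|\|y^-\|\leq\|x\|\|y\|.
\end{equation}
Holomorphic 2-forms $\omega$ are self-dual, so $\|\omega\|^2=(\omega,\bar\omega)$. Anti-self-dual forms have type $(1,1)$. Hence each closed form $a$ representing $x$ satisfies
\begin{equation}
\label{representative}
\|x\|\leq\|a\|_{L^2}\quad\text{and}\quad\|x^-\|\leq\|a^{1,1}\|_{L^2}.
\end{equation}

Now let $X$ be a K3 surface, and $P\subset H^2(X,\RR)$ the positive plane underlying $F^2\oplus\bar F^2$. The space $P^\perp$ has signature $(1,19)$. A \emph{root} is an integral class $r$ with $(r,r)=-2$. For a root $r\in P^\perp$, exactly one of $\pm r$ is effective. The K\"ahler cone is the part of the positive cone on which all effective roots are positive, and the Weyl group of $\NS(X)$ permutes the chambers of the positive cone simply transitively. By the Torelli theorem, a Hodge isometry that respects positive cones and effective roots comes from a unique isomorphism (\cite{BR}; \cite{BHPV}, Chap.~VIII).

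\begin{lemma}
\label{kappa}
For each hermitian metric on the K3 surface $X$, the space of self-dual classes is $P\oplus\RR\kappa$, where $\kappa$ is a K\"ahler class with $(\kappa,\kappa)=1$.
\end{lemma}
\proof
Let $g$ be the hermitian form. A nonzero real self-dual harmonic form orthogonal to $P$ can be written as $ug+\beta+\bar\beta$, with $u$ a function and $\beta$ of type $(2,0)$. Here $u\neq0$, for otherwise $\beta$ would be holomorphic. Closedness gives $\partial\bar\partial(ug)=0$. By Gauduchon's theorem \cite{Ga}, the solutions of this equation are the multiples of one positive function. So we may assume $u>0$. Then the class is positive on all curves and all K\"ahler classes, and it has positive square.
\qed

\begin{lemma}
\label{Lorentz}
Let $x\in P^\perp$, and let $m$ lie in the positive cone.
\begin{enumerate}
\item If $(x,\kappa)\geq0$ and $(x,x)=-\varepsilon^2$ with $\varepsilon\geq0$, then $(x,m)\geq-\varepsilon(m,\kappa)$.
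\item If a root $r\in P^\perp$ is orthogonal to $m$, then $(r,x)^2\leq 2(x,m)^2/(m,m)-2(x,x)$.
\end{enumerate}
\end{lemma}
\proof
For (i), note that $\|x^-\|\leq(x,\kappa)+\varepsilon$ and $\|m^-\|\leq(m,\kappa)$. Assertion (ii) is the Cauchy--Schwarz inequality in the negative definite space $P^\perp\cap m^\perp$.
\qed

\section{Semistable degenerations and their monodromy}
\label{monodromy}

We work over a disk $\Delta$, which is shrunk whenever necessary.

\begin{definition}
A \emph{degeneration} is a proper surjective holomorphic map $f:\foX\to\Delta$ from a reduced irreducible complex space, smooth with connected fibers $X_t$ over $\Delta^*$. It is \emph{semistable} if $\foX$ is smooth and $X_0=\sum Y_i$ is a reduced divisor with simple normal crossings. It is a \emph{Kulikov degeneration} if, moreover, $K_\foX=0$ and all $Y_i$ are K\"ahler. Two degenerations are \emph{equivalent} if they are isomorphic as families over some punctured disk.
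\end{definition}

By resolution of singularities and semistable reduction \cite{KKMS}, each degeneration becomes equivalent to a semistable one after a base change $t\mapsto t^n$, for all sufficiently divisible $n$. Let $\foX$ be semistable. Put
$$
t=\exp(2\pi\ii\tau)\quad\text{and}\quad L=-\log|t|=2\pi\Im\tau.
$$
We identify the cohomology groups of the fibers by parallel transport in the $\tau$-plane. Estimates such as $O(\cdot)$ and $\lesssim$ refer to $L\to\infty$ in the strip $0\leq\Re\tau\leq1$. The monodromy $T$ is normalized so that the Hodge filtrations satisfy $F_{\tau+1}=TF_\tau$.

Locally $t$ is a product of equations $z_i$ for the $Y_i$. Let $\hat\foX\to\foX$ be the real oriented blowing-up of all $Y_i$. This is the manifold with corners on which the polar coordinates $r_i\geq0$, $\theta_i\in\RR/\ZZ$ of the $z_i$ are smooth coordinates. It is fibered over $\RR/\ZZ$ by $\theta=\sum\theta_i$. Let $\hat\foX'$ be its pullback to $[0,1]$, let $B$ be the fiber over $0$, and let $B_i\subset B$ be the face over $Y_i$. The interior of $B_i$ is the open part $Y_i^\circ=Y_i\setminus\bigcup_{j\neq i}Y_j$. The inclusions of $B$ and of the $X_t$ into $\hat\foX'$ are homotopy equivalences.

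Choose small regular neighborhoods $U_i$ of the $Y_i$. Thus each intersection of the $U_i$ retracts by deformation onto the corresponding intersection of the $Y_i$, and likewise for the preimages in $B$ and $\hat\foX'$. Choose smooth functions $\ell_i\geq0$ on $\foX\setminus Y_i$, vanishing outside a compact subset of $U_i$, such that $\ell_i+\log|z_i|$ is smooth. With $\ell=\sum\ell_i$, the function $\ell-L$ is smooth on $\foX$. The functions $s_i=\ell_i/\ell$ form a partition of unity on $\foX\setminus X_0$, and
\begin{equation}
\label{ds}
ds_i=(d\ell_i-s_i\,d\ell)/\ell.
\end{equation}
Fix a hermitian form $g$ on $\foX$, and put $h=\sum\ii\,\partial\ell_j\wedge\bar\partial\ell_j$. We call $g+h$ the \emph{logarithmic metric}. Smooth forms on $\hat\foX'$ are bounded in this metric, and $ds_i=O(1/L)$ on $X_t$.

Rotating $z_i$ defines an action of a circle $S_i^1$ on the part of $\hat\foX$ over $Y_i$. The antidiagonal circle $S^1_{ij}\subset S^1_i\times S^1_j$ acts on $B_i\cap B_j$.

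\begin{lemma}
\label{variation}
For $x\in H^k(X_t,\RR)$, the class $(T^{-1}-1)x$ is represented by a form on $B$ that has a primitive $b_i$ over each $U_i$. If $k=2$, one can arrange that for each loop $\gamma$ in $B_i\cap B_j$
$$
\int_\gamma(b_i-b_j)=\int_{S^1_{ij}\cdot\gamma}x.
$$
\end{lemma}
\proof
Represent $x$ by a closed form $a$ on $\hat\foX'$. Its restrictions to $\theta=1$ and $\theta=0$ are two forms on $B$, whose difference represents $(T^{-1}-1)x$. Integration of $a$ along the orbits of $S^1_i$ gives a primitive of this difference on $B_i$. It extends to a primitive over $U_i$. The period of $b_i-b_j$ is the integral of $a$ over the difference of the two cylinders swept out by $\gamma$. This cycle is homologous to $S^1_{ij}\cdot\gamma$.
\qed

\medskip
From here to the end of Section~\ref{K3}, the fibers are surfaces. Put $H=H^2(X_t,\RR)$, and identify it with $H_2(X_t,\RR)$. Over a loop in a double curve that avoids the triple points lies a 2-torus in $B$, which we call a \emph{tube}. Any two tubes can be pushed into $X_t$ disjointly, at different values of $|z_i|$. Over a triple point $p$ lies a 2-torus $\delta_p$, homologous to the tube over a small loop around $p$. Let $W_0\subset H$ be spanned by the $\delta_p$, and $W_1$ by all tubes. We obtain a rational filtration
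$$
W_0\subset W_1\subset W_2=W_1^\perp\subset W_3=W_0^\perp\subset W_4=H.
$$

\begin{proposition}
\label{N}
The monodromy on $H$ is unipotent, and $N=\log T$ has the following properties:
\begin{enumerate}
\item $NW_w\subset W_{w-2}$.
\item Each class in $\im N$ is represented on $X_t$, $t>0$, by a form that is $O(1/L)$ in the logarithmic metric.
\item $(Nx,Nx)=\sum_p(x,\delta_p)^2$.
\end{enumerate}
\end{proposition}
\proof
Put $x'=(T^{-1}-1)x$. This class vanishes on each $B_i$, so $x'\in W_2$. If $x\in W_2$, all $b_i-b_j$ are exact. Then the $b_i$ can be patched to a primitive outside small polydisks around the triple points. Such a polydisk meets $X_t$ in $\delta_p\times\RR^2$, so $x'\in W_0$. By duality, $T-1$ kills $W_1$ and maps $W_3$ to $W_1$. This gives unipotency and (i).

Subtracting $d(\sum s_ib_i)$, we represent $x'$ by $\eta=-\sum ds_i\wedge b_i$. This gives (ii).

Since $x'=-Nx+N^2x/2$, we have $(Nx,Nx)=\int_{X_t}\eta\wedge\eta$. For each triple point $p$, consider the piece of $X_t$ near $p$ where $|z_1|,|z_2|,|z_3|\leq1/L$. The complement of these pieces has logarithmic volume $O(L\log L)$, so it contributes $o(1)$ to the integral. On the piece at $p$, use the coordinates $\sigma_j=-\log|z_j|/L$ and $\theta_j$, for $j=1,2$. There
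$$
\eta=-d\sigma_1\wedge\beta_1-d\sigma_2\wedge\beta_2+o(1/L),
$$
where $\beta_j$ is the restriction of $b_j-b_3$ to $\delta_p$. By Lemma~\ref{variation}, the forms $\beta_1$ and $\beta_2$ are cohomologous to $m\,d\theta_2$ and $-m\,d\theta_1$, with $m=\pm(x,\delta_p)$. The point $(\sigma_1,\sigma_2)$ runs through a triangle whose area tends to $1/2$. The form $d\sigma_1\wedge d\theta_1\wedge d\sigma_2\wedge d\theta_2$ is positive for the complex orientation. So the piece contributes
$$
2m^2\int d\sigma_1\wedge d\theta_1\wedge d\sigma_2\wedge d\theta_2+o(1)=m^2+o(1),
$$
and (iii) follows.
\qed

\section{Norm estimates}

We endow $X_t$ with the hermitian metric
$$
g_t=(g+h/L)|_{X_t}.
$$
From now on, all norms refer to $g_t$. Smooth forms on $\foX$ are pointwise $O(1)$, and smooth $k$-forms on $\hat\foX'$ are $O(L^{k/2})$. Moreover, $d\ell_i=O(L^{1/2})$, and $ds_i=O(L^{-1/2})$ by (\ref{ds}).

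The volume of $g_t$ is bounded. Indeed, near a triple point, on the part where $|z_3|$ is smallest, we have
$$
g_t\lesssim\sum_{j=1,2}(|z_j|^2+1/L)\,|d\log z_j|^2,
$$
and $\int_{|t|}^1(r^2+1/L)\,dr/r$ is bounded. The other charts are simpler. So pointwise bounds imply $L^2$-bounds.

\begin{proposition}
\label{estimates}
\begin{enumerate}
\item If $x\in W_w$, then $\|x\|^2\lesssim L^{w-2}$.
\item For each $x\in W_3$ there is an $x_1\in W_1$ with $\|(x+Lx_1)^-\|\lesssim1$.
\end{enumerate}
\end{proposition}
\proof
We exhibit representatives and apply (\ref{representative}). For $w=4$, take any closed form on $\hat\foX'$. The class $\delta_p$ is represented by a Thom form $\chi(s_1,s_2)\,ds_1\wedge ds_2$ near $p$, with $\chi$ supported in the interior of the standard triangle. The tube over an embedded loop in $Y_i\cap Y_j$ is represented by $\chi(s_i)\,ds_i\wedge\beta$. Here $\chi$ has compact support in $(0,1)$, and $\beta$ is a Thom form of the loop, pulled back to $U_i\cap U_j$. This settles $w=0$ and $w=1$.

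Let $x\in W_3$. Its periods over tubes define classes in $H^1(Y_i\cap Y_j,\RR)$. Write $2\partial=d+\ii d^c$. There are holomorphic 1-forms $\zeta_{ij}=\xi_{ij}+\ii\xi'_{ij}$ on the curves $Y_i\cap Y_j$ such that $d^c\ell_j\wedge\xi_{ij}$ has the same periods as $x$ over the tubes along $Y_i\cap Y_j$. They satisfy $\zeta_{ji}=-\zeta_{ij}$, and we put $\zeta_{ii}=0$. Extend $\zeta_{ij}$ to a closed form on $U_i\cap U_j$ by the nearest point retraction. Its differential is complex linear along the curve, so
\begin{equation}
\label{antiholomorphic}
|\zeta_{ij}^{0,1}|\lesssim e^{-\ell_i}+e^{-\ell_j}.
\end{equation}

The form $\alpha_i=\sum_jd^c\ell_j\wedge\xi_{ij}$ is smooth on the part of $\hat\foX'$ over $U_i$, and $d\alpha_i$ is smooth on $U_i$ itself. Consider the exact sequence
$$
H^2(Y_i)\lra H^2(Y_i^\circ)\lra H^3(Y_i,Y_i^\circ)\lra H^3(Y_i).
$$
The third group is the first homology of the nodal curve $Y_i\setminus Y_i^\circ$, so its elements are determined by their values on solid tubes. Hence the pair $(d\alpha_i,\alpha_i)$ represents, up to sign, the coboundary of $x|_{Y_i^\circ}$. It follows that $d\alpha_i$ is exact on $U_i$. Using the sequence once more, we find a smooth form $a_i$ on $U_i$ such that $\alpha_i+a_i$ is closed and represents $x$ over $U_i$. So a closed form on $\hat\foX'$ representing $x$ equals $\alpha_i+a_i+de_i$ over $U_i$, for certain smooth 1-forms $e_i$. Subtracting $d(\sum s_ie_i)$, we represent $x$ on $X_t$ by
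\begin{equation}
\label{normal form}
\sum_is_i(\alpha_i+a_i)-\sum_ids_i\wedge e_i=\sum_{i,j}s_i\,d^c\ell_j\wedge\xi_{ij}+O(1).
\end{equation}
This settles $w=3$. It also settles $w=2$, where all $\xi_{ij}$ vanish.

For (ii), choose functions $c_{ijk}$ on $U_i\cap U_j\cap U_k$, alternating in the indices, with $dc_{ijk}=\xi'_{jk}-\xi'_{ik}+\xi'_{ij}$. Since $\sum s_i=1$ and at most three $s_i$ are nonzero near any point, the form
$$
\Xi=\sum_{i,j}s_i\,ds_j\wedge\xi'_{ij}-\sum_{i,j,k}c_{ijk}\,s_i\,ds_j\wedge ds_k
$$
is closed on $\foX\setminus X_0$. Its class $x_1\in H$ has norm $O(L^{-1/2})$. By (\ref{CS}) and (i), it is orthogonal to $W_2$, so $x_1\in W_1$. By (\ref{ds}) we have $L\Xi=\sum s_i\,d\ell_j\wedge\xi'_{ij}+O(1)$. Adding (\ref{normal form}), we see that $x+Lx_1$ is represented by
$$
\sum_{i,j}s_i\Im(2\partial\ell_j\wedge\zeta_{ij})+O(1).
$$
Only $\zeta_{ij}^{0,1}$ contributes to the $(1,1)$-part of the sum. We have $|\partial\ell_j|\lesssim\min(L^{1/2},e^{\ell_j})$ and $s_ie^{-\ell_i}\lesssim1/L$. So the $(1,1)$-part is bounded, by (\ref{antiholomorphic}).
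\qed

\section{The limit mixed Hodge structure}

The filtration $W$ depends on the central fiber and may differ from the monodromy weight filtration $M$, see Section~\ref{examples}. The two are related by
\begin{equation}
\label{M}
M_0=W_0,\quad M_1=M_2^\perp,\quad M_2=\{x\in W_3\mid Nx\in W_0\},\quad M_3=W_3.
\end{equation}
Indeed, these subspaces satisfy $NM_w\subset M_{w-2}$ by Proposition~\ref{N}(i) and duality. The form $(Nx,Ny)$ is positive definite on $\Gr^M_4$ by Proposition~\ref{N}(iii). Finally, $\Gr_3^M$ is the quotient of $\Gr_3^W$ by the radical of the alternating form $(Nx,y)$. Note that $M_1\subset W_1$. We use the same letters for the complexified filtrations.

\begin{theorem}
\label{LMHS}
Let $\foX\to\Delta$ be any semistable degeneration of compact complex surfaces. Then $\exp(-\tau N)F_\tau$ extends holomorphically to $t=0$. Its value $F_\infty$ and the filtration $M$ form a mixed Hodge structure on $H^2(X_t,\QQ)$, for which $N$ has type $(-1,-1)$. If $\psi_0\in F^2_\infty$ lies in $M_w\setminus M_{w-1}$, then $w\geq2$, $\psi_0\in W_w$, and
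\begin{equation}
\label{positivity}
\ii^{w-2}(N^{w-2}\psi_0,\bar\psi_0)>0.
\end{equation}
\end{theorem}
\proof
A section $\omega$ of $\omega_{\foX/\Delta}$ satisfies $\int_{X_t}\omega\wedge\bar\omega\lesssim L^2$. By (\ref{CS}) and Proposition~\ref{estimates}, its periods are $O(L^2)$. So its class has the form
$$
\omega_\tau=\exp(\tau N)\psi(t),
$$
where $\psi$ is single-valued of logarithmic growth, hence holomorphic on $\Delta$. Therefore the map $\exp(-\tau N)F^2_\tau$ to the Grassmannian extends, and $F^1_\infty=(F^2_\infty)^\perp$.

Let $\psi_0\in F^2_\infty$ be nonzero. Extend it to a holomorphic section $\psi(t)$ of this subbundle, and let $\omega$ be the corresponding relative 2-form over $\Delta^*$. Differentiating $\omega_\tau$ and letting $t\to0$ gives $N\psi_0\in F^1_\infty$. Let $w$ be minimal with $\psi_0\in W_w$. With $y=\Im\tau$,
\begin{equation}
\label{volume}
\|\omega_\tau\|^2=(\exp(2\ii yN)\psi_0,\bar\psi_0)+o(1).
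\end{equation}
By Proposition~\ref{N}(i), the first term on the right is a polynomial in $y$ of degree at most $w-2$. Choose $u\in W_{4-w}$ with $(u,\psi_0)\neq0$. Then $(u,\omega_\tau)$ tends to $(u,\psi_0)$, so $1\lesssim\|u\|^2\|\omega_\tau\|^2\lesssim L^{2-w}\|\omega_\tau\|^2$. Thus $w\geq2$, and (\ref{positivity}) holds for this $w$.

We claim that $N\psi_0=0$ if $w=2$. In this case $\int_{X_t}\omega\wedge\bar\omega$ is bounded. By the mean value inequality and Hartogs' Theorem, $\omega$ extends to a section of $\omega_{\foX/\Delta}$. This section vanishes along the double curves, since otherwise the integral would be $\gtrsim L$. Near a triple point it is thus $\varphi\,d\log z_1\wedge d\log z_2$ with $\varphi\in(z_1z_2,z_1z_3,z_2z_3)$, and similarly near a double point. Hence its $L^1$-norm on $X_t$ in the logarithmic metric is bounded. Proposition~\ref{N}(ii) now gives $(Nx,\omega_{\ii y})\to0$ for all $x\in H$. So the polynomial $(Nx,\exp(\ii yN)\psi_0)$ is zero, and the claim follows.

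Now we count dimensions. Let $p_w=\dim F^2_\infty\Gr^W_w$, so $p_2+p_3+p_4=p_g$. Put $a=\dim\Gr^W_4$ and $b=\dim\Gr_3^W$, and let $2c\leq b$ be the rank of $(Nx,y)$ on $\Gr_3^W$. Clearly $p_4\leq a$. The space $F^2_\infty\Gr_3^W$ is isotropic for $(Nx,y)$, since $NF^2_\infty\subset F^1_\infty$. By (\ref{positivity}), its sum with its conjugate is direct and nondegenerate. Hence $p_3\leq c$. Next, $\Gr_2^W$ contains two positive definite subspaces: the image of $N$, of dimension $a$, and the span of the real and imaginary parts of $F^2_\infty\cap W_2$, of dimension $2p_2$. They are orthogonal by the claim. Since $W_1$ is isotropic of dimension $a+b$, we get
$$
2p_g+1\ \geq\ b^+\ \geq\ (a+b)+(a+2p_2)\ \geq\ 2(a+c+p_2)\ \geq\ 2p_g.
$$
Consequently $a=p_4$ and $c=p_3$.

By (\ref{M}) and (\ref{positivity}), the filtrations $M$ and $W$ agree on $F^2_\infty$. We have shown that $F^2_\infty$ fills $\Gr_4^M$, that $\Gr_3^M$ is the direct sum of $F^2_\infty\Gr_3^M$ and its conjugate, and that $F^2_\infty\Gr^M_2$ is isotropic and positive for the intersection form. Moreover, $F^2_\infty\cap M_1=0$. Since $F^1_\infty\Gr_w^M$ is the annihilator of $F^2_\infty\Gr^M_{4-w}$, each $\Gr_w^M$ is pure of weight $w$.
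\qed

\section{K3 surfaces}
\label{K3}

Let $\foX$ be a semistable degeneration of K3 surfaces. Write its period as $\omega_\tau=\exp(\tau N)\psi(t)$, with $\psi_0=\psi(0)\neq0$. Since $p_g=1$, Theorem~\ref{LMHS} leaves the usual three types:
\begin{itemize}
\item[I.] $N=0$, $\psi_0\in W_2$ and $(\psi_0,\bar\psi_0)>0$.
\item[II.] $M_1=\im N$ is an isotropic plane, $M_2=\ker N$, and $\ii(N\psi_0,\bar\psi_0)>0$. The last condition implies that $u\mapsto(u,\psi_0)$ is an $\RR$-linear bijection $M_1\to\CC$.
\item[III.] $Nx=(x,\lambda)\delta-(x,\delta)\lambda$ for rational classes with $(\delta,\delta)=(\delta,\lambda)=0$ and $(\lambda,\lambda)>0$. Here $M_1=\RR\delta$ and $(\delta,\psi_0)\neq0$.
\end{itemize}
By (\ref{volume}), the norm $\|\omega_\tau\|^2$ has order $1$, $L$ and $L^2$, respectively. Let $P_\tau$ be the positive plane of $\omega_\tau$ and $\pr$ the orthogonal projection onto it. Put $x_\tau=x-\pr x$. For $x\in\ker N$ we have
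\begin{equation}
\label{projection}
\|\pr x\|^2=2|(x,\psi(t))|^2/\|\omega_\tau\|^2.
\end{equation}

In types II and III, the space $\ker N/M_1$ has signature $(1,17)$ and $(1,18)$, respectively. So we can choose $k\in\ker N$ with $(k,k)=1$, requiring $(k,\psi_0)=0$ in type I. Then $\|\pr k\|\to0$. Changing the sign of $k$ if necessary, we may assume that $k_\tau$ lies in the positive cone for large $L$. This choice involves only the periods and the positive cones. The next result says that $k$ behaves like a K\"ahler class, up to finitely many exceptions.

\begin{proposition}
\label{roots}
There is a finite set of roots that contains, for all $\tau$ in the strip with $L$ large, every effective root $r$ of $X_t$ with $(r,k)\leq0$.
\end{proposition}
\proof
Let $r$ be such a root, and $n=-(r,k)$. The main point is to bound $n$ independently of $r$ and $\tau$. Let $\kappa$ be the K\"ahler class attached to $g_t$ by Lemma~\ref{kappa}. If $k\in W_2$, Lemma~\ref{Lorentz}(i) and Proposition~\ref{estimates} give $n\leq\sqrt2\,(k,\kappa)\leq\sqrt2\,\|k\|\lesssim1$. So assume $k\notin W_2$, and $n>0$. We still have $k\in\ker N^2=W_3$, so $\|k\|\lesssim L^{1/2}$.

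First we show that $r\in W_2$ once $n$ and $L$ exceed fixed constants. The root $r$ is orthogonal to $m=k_\tau+s\kappa$, where $s=n/(r,\kappa)>0$. We have $s^2\leq(m,m)$ and $0<(k_\tau,m)\leq(m,m)$. Lemma~\ref{Lorentz}(ii) for $x=k_\tau$ gives $n^2\leq2(m,m)$. Let $u$ run through an integral basis of $W_1$. Since $\|u\|\lesssim L^{-1/2}$, we have $|(u_\tau,m)|\lesssim1+sL^{-1/2}$ and $-(u_\tau,u_\tau)\lesssim1/L$. The same lemma for $x=u_\tau$ gives
$$
(r,u)^2\lesssim\frac1{(m,m)}+\frac1L\lesssim\frac1{n^2}+\frac1L.
$$
So the integers $(r,u)$ vanish, and we may assume $r\in W_2$.

Since $k\notin W_1^\perp$, there is a $v\in W_1$ with $(v,k)=1$. In type I it satisfies $(v,\psi_0)=0$. In type II we achieve this by adding an element of $M_1$. By (\ref{projection}), the number $\varepsilon=\|\pr v\|$ is $O(1/L)$ in all three types. We have $(v_\tau,v_\tau)=-\varepsilon^2$ and $(v_\tau,k_\tau)\to1$, while $\varepsilon(k,\kappa)\to0$. Lemma~\ref{Lorentz}(i), applied to $-v_\tau$, shows that $(v,\kappa)>0$ for large $L$. Put
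$$
\mu=(r,\kappa)/(v,\kappa)>0\quad\text{and}\quad y=r-\mu v\in W_2.
$$
Then $(y,y)=-2$ and $y^+=-\mu\pr v$. Hence $\|y^+\|=\mu\varepsilon$ and $\|y^-\|\leq\sqrt2+\mu\varepsilon$. By Proposition~\ref{estimates}, there is a $k_1\in W_1$ such that $k'=k+Lk_1$ satisfies $\|k'\|\lesssim L^{1/2}$ and $\|(k')^-\|\lesssim1$. Now (\ref{CS}) gives
$$
n+\mu=-(y,k)=-(y,k')\lesssim\mu\varepsilon L^{1/2}+1.
$$
Since $\varepsilon L^{1/2}\to0$, the number $n$ is bounded.

It remains to see that only finitely many roots $r$ with bounded $(r,k)$ lie in some $P_\tau^\perp$. Consider the euclidean norm on $H$ defined by the positive 3-space $P_\tau+\RR k$. Our roots are bounded in this norm. In type I the norms converge, and we are done. In types II and III the norm of each $u\in M_1$ tends to zero. So $r\in M_2$ for large $L$, again by integrality.

In type II, the image of $r$ in the hyperbolic space $M_2/M_1$ has square $-2$ and bounded product with $k$. So it lies in a finite set. The equation $(r,\psi(t))=0$ then bounds the component in $M_1$.

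In type III, normalize $(\delta,\psi(t))=1$. The equation $(r,\omega_\tau)=0$ reads $(r,\psi(t))=\tau(r,\lambda)$. So the image of $r$ in $\delta^\perp/\RR\delta$ is orthogonal to $\lambda-\Im\psi(t)/\Im\tau$, which tends to $\lambda$. The classes $\lambda$ and $k$ span a positive plane in this space of signature $(2,18)$. Again the image of $r$ lies in a finite set. For large $L$ this forces $(r,\lambda)=0$, and the equation $(r,\psi(t))=0$ bounds the component along $\delta$.
\qed

\begin{theorem}
\label{Torelli}
Let $\foX$ and $\foX'$ be arbitrary degenerations of K3 surfaces. Suppose there is an isometry between the local systems $R^2f_*\ZZ$ over $\Delta^*$ that respects the Hodge filtrations. Then $\foX$ and $\foX'$ are equivalent.
\end{theorem}
\proof
Changing the sign of the isometry if necessary, we may assume that it respects the positive cones. Let $S$ be the lattice of integral classes orthogonal to all $P_\tau$. It is the N\'eron--Severi group of a very general fiber. By semicontinuity, effectivity of a root in $S$ does not depend on $\tau$. A unique element of the Weyl group of $S$ maps the roots of $S$ that are effective for $\foX$ to those effective for $\foX'$. By uniqueness it commutes with $T$. We compose the isometry with it, so that these two sets of roots agree.

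We claim that $X_t$ and $X'_t$ now have the same effective roots for all small $t\neq0$. To check this we may make a base change, and assume that both degenerations are semistable. We can use the same class $k$ for both. Suppose $r$ is effective on $X_t$ and $-r$ is effective on $X'_t$, with $\tau$ in the strip. Then $r\notin S$. One of $\pm(r,k)$ is nonpositive, so for large $L$ the root $r$ lies in a fixed finite set, by Proposition~\ref{roots}. For each $r\notin S$, the function $(r,\omega_\tau)$ is a nonzero polynomial in $\tau$ with coefficients holomorphic in $t$. It is asymptotic to some $c\,t^m\tau^d$ with $c\neq0$, so it has no zeros in the strip for large $L$. This proves the claim.

By the Torelli theorem, the isometry comes from unique isomorphisms $X_t\to X'_t$. By the local Torelli theorem and universality of the Kuranishi family, each of them extends to an isomorphism of the families near $t$. By uniqueness these extensions glue.
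\qed

\medskip
We need Kulikov degenerations with prescribed periods. They come from the following known result (\cite{Fr}; \cite{FS}, \S5; \cite{AE}, Sects.~4 and 7). In the language of \cite{AE}, an unpolarized $\lambda$-family covers a neighborhood of the whole boundary divisor in the toroidal extension of the period domain. We state this in local coordinates $(q,\sigma)$ on that extension.

\begin{theorem}[Friedman, Friedman--Scattone, Alexeev--Engel]
\label{families}
Let $N$ be a rational skew endomorphism of $H$, and $[\psi_0]$ a point of the quadric $Q\subset\PP(H\otimes\CC)$ of isotropic lines, satisfying condition {\rm II} or {\rm III} above. Let $\Sigma\subset Q$ be a smooth hypersurface germ at $[\psi_0]$, transverse to the orbit of $\exp(\CC N)$. Then there is a proper flat family of surfaces over a neighborhood of $(0,[\psi_0])\in\CC\times\Sigma$ with the following properties. It is locally given by $q=z_1$, $q=z_1z_2$ or $q=z_1z_2z_3$, and its relative dualizing sheaf is trivial. The fibers over $q=0$ have rational or elliptic ruled components. The other fibers are K3 surfaces, with period map
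$$
(q,\sigma)\longmapsto\exp\Big(m\frac{\log q}{2\pi\ii}N\Big)\sigma
$$
for some rational number $m>0$.
\end{theorem}

\begin{theorem}
\label{main K3}
After a finite base change, every degeneration of K3 surfaces is equivalent to a Kulikov degeneration.
\end{theorem}
\proof
We may assume that the degeneration is semistable. By Theorem~\ref{Torelli} it suffices to find, after base change, a Kulikov degeneration with the same monodromy and periods. In type I, the map $[\psi(t)]$ sends all of $\Delta$ to the period domain. Surjectivity of the period map and the local Torelli theorem give a smooth family.

In types II and III, the vector $N\psi_0$ is not proportional to $\psi_0$. So we can choose $\Sigma$ as in Theorem~\ref{families}, and write $[\psi(t)]=\exp(\varphi(t)N)\sigma(t)$ with $\varphi$ holomorphic and $\sigma(t)\in\Sigma$. Substitute $t=u^n$, with $n$ sufficiently divisible, and pull back the family along
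$$
q=u^{n/m}\exp(2\pi\ii\varphi(u^n)/m),\qquad\sigma=\sigma(u^n).
$$
The result has the required monodromy and periods. Its singularities are $z_1z_2=u^{n/m}$ and $z_1z_2z_3=u^{n/m}$. Their standard crepant resolution is a Kulikov degeneration (\cite{Fr2}; \cite{AE}, Sect.~3.1).
\qed

\section{Complex tori}

Let $\foX$ be a semistable degeneration of complex tori of any dimension $n$. By Lemma~\ref{variation}, the classes in $(T-1)H^1(X_t,\RR)$ vanish on all $B_i$. So they come from the dual complex of $X_0$, and are invariant. Hence $(T-1)^2=0$ on $H^1$.

Write $\Omega^\bullet_{\log}$ for the complex $\Omega^\bullet_{\foX/\Delta}(\log X_0)$. We use Steenbrink's theorem that $R^kf_*\Omega^\bullet_{\log}$ is locally free, commutes with base change, and is the canonical extension of the cohomology bundle (\cite{St}, Sect.~2). This part of his work needs only that $f$ is proper and semistable. Choose a basis $\alpha_1,\ldots,\alpha_n$ of $f_*\Omega^1_{\log}$. These forms are relatively closed. Their periods on $\Lambda=H_1(X_t,\ZZ)$ are
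$$
\gamma\longmapsto\Pi(t)(\gamma+\tau N\gamma)\in\CC^n,
$$
where $\Pi(t):\Lambda\to\CC^n$ is holomorphic on $\Delta$, and $N$ is now an endomorphism of $\Lambda$ with $N^2=0$. Let $K=\ker N$, let $I\subset K$ be the saturation of $N\Lambda$, and let $r$ be the rank of $I$. The task is to control $\Pi(0)$ without a polarization. The following lemma replaces the Riemann relations.

\begin{lemma}
\label{periods}
Let $Z$ be a compact complex manifold of dimension $d$, and $D\subset Z$ a normal crossing divisor. Let $\beta_1,\ldots,\beta_d$ be closed 1-forms with logarithmic poles along $D$, such that $\varphi=\beta_1\wedge\ldots\wedge\beta_d$ is nonzero and holomorphic on $Z$. Then their periods on $H_1(Z\setminus D,\ZZ)$ span $\CC^d$ over $\RR$.
\end{lemma}
\proof
Suppose not. After a linear change we have $\Re\beta_1=du$ for a function $u$ of logarithmic growth on $Z\setminus D$. Put $\sigma=\beta_2\wedge\ldots\wedge\beta_d$. For reasons of type, $\varphi\wedge\bar\varphi=2\,d(u\sigma\wedge\bar\varphi)$. Choose cutoff functions $\rho_\varepsilon$ that vanish near $D$, equal $1$ outside the $\varepsilon$-neighborhood of $D$, and such that $\partial\rho_\varepsilon$ has uniformly bounded coefficients in a logarithmic frame. Since $\bar\varphi$ is smooth, the forms $u\,\partial\rho_\varepsilon\wedge\sigma\wedge\bar\varphi$ are locally dominated by a multiple of $|u|/\prod|z_i|$, where $\prod z_i$ is an equation for $D$. This function is integrable. Stokes' Theorem and dominated convergence give $\int_Z\varphi\wedge\bar\varphi=0$, a contradiction.
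\qed

\begin{proposition}
\label{splitting}
The map $K_\RR\oplus I_\RR\to\CC^n$, $(\gamma,v)\mapsto\Pi(0)\gamma+\ii\Pi(0)v$ is bijective.
\end{proposition}
\proof
A closed section of $\Omega^1_{\log}|_{X_0}$ with trivial class in hypercohomology is the differential of a global function on $X_0$, hence zero. So $\Pi(0)$ has complex rank $n$. Therefore the class of $\omega=\alpha_1\wedge\ldots\wedge\alpha_n$ does not vanish at $t=0$ in the canonical extension of $H^n=\bigwedge^nH^1$. In particular, $\omega$ is not divisible by $t$.

Let $e\geq0$ be maximal such that $\omega$, as a section of $\Omega^n_{\log}$, is nonzero at a point lying on $e+1$ components $Y_0,\ldots,Y_e$. Then $\int_{X_t}|\omega|^2\gtrsim L^e$. On the other hand, this integral is the covolume of the period lattice. It equals $cL^r+o(L^r)$, where $c$ is a nonzero multiple of the determinant of the map in question. Hence $e\leq r$, and it suffices to prove $r\leq e$.

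Let $Z$ be the component of $Y_0\cap\ldots\cap Y_e$ through that point, and $D\subset Z$ the trace of the other $Y_i$. There is a residue sequence
$$
0\lra\Omega^1_Z(\log D)\lra\Omega^1_{\log}|_Z\lra\O_Z^{\oplus e}\lra0.
$$
The residues of the $\alpha_j$ are constant. They span $\CC^e$, because the $\alpha_j$ form a frame at one point of $Z$. So we may assume that $\alpha_{e+1},\ldots,\alpha_n$ have zero residue. They restrict to closed logarithmic forms $\beta_{e+1},\ldots,\beta_n$ on $Z$, whose product is a nonzero multiple of $\omega|_Z$. By maximality of $e$, this product has no poles along $D$. Thus Lemma~\ref{periods} applies.

The part $B_Z\subset B$ over $Z\setminus D$ is a principal $(S^1)^e$-bundle. The image of $H_1(B_Z,\ZZ)$ in $\Lambda$ lies in $K$, because $S^1_0$ carries each loop once around the origin of $\Delta$ and back to itself. For such a loop $\gamma$, the vector $\Pi(0)\gamma$ is the limit of the periods over nearby loops in $X_t$. The loops in a fiber of $B_Z$ give the residues, up to the factor $2\pi\ii$. These span a real subspace of dimension $e$ in $\CC^e\times0$. For an arbitrary loop, the last $n-e$ coordinates are the periods of the $\beta_j$ over its projection. These span $\CC^{n-e}$ over $\RR$. So the rank $2n-r$ of $K$ is at least $e+2(n-e)$.
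\qed

\begin{theorem}
\label{main tori}
After a finite base change, every degeneration of complex tori is equivalent to a Kulikov degeneration. One can choose the latter so that its components are bundles of projective toric manifolds over a complex torus.
\end{theorem}
\proof
We may assume that the degeneration is semistable and that $N\Lambda\subset3I$. By Proposition~\ref{splitting}, the groups $G_t=\CC^n/\Pi(t)K$ form a holomorphic family $G$ of extensions
$$
1\lra I\otimes\CC^*\lra G_t\lra A_t\lra1
$$
over the whole disk, where $A_t$ is a compact torus of dimension $n-r$. Take a section of $\foX\to\Delta$ through a smooth point of $X_0$ as origin. Then $\foX\setminus X_0$ is the quotient of $G|_{\Delta^*}$ by the group $\Lambda/K$, where $\gamma$ acts by translation with $(N\gamma\otimes t)\cdot\Pi(t)\gamma$.

Now we follow Mumford \cite{Mu}. Triangulate $I_\RR\simeq\RR^r$ by the hyperplanes $x_i\in\ZZ$ and $x_i-x_j\in\ZZ$. The cones over the simplices define a smooth toric variety $\foT\to\CC$, locally of finite type, with reduced normal crossing special fiber. Let $\foP\to A$ be the bundle with fibers $\foT_t$ associated to the principal bundle $G\to A$. Over $\Delta^*$ it coincides with $G$. The triangulation is $I$-periodic, so the action of $\Lambda/K$ extends to $\foP$.

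Let $\nu:G_t\to I_\RR$ be the continuous homomorphism with $\nu(v\otimes c)=-\log|c|\cdot v$. In the toric charts one sees that a subset of $G$ over $0<|t|\leq\varepsilon$ is relatively compact in $\foP$ if and only if $\nu/L$ is bounded on it. An element $\gamma\in\Lambda/K$ changes $\nu/L$ by $N\gamma+O(|\gamma|/L)$, linearly in $\gamma$. Since $N\Lambda$ is a lattice in $I_\RR$, the action is properly discontinuous for small $t$, and the quotient is proper over $\Delta$. The action is free because $\Lambda/K$ has no torsion.

The quotient is semistable, since $N\Lambda\subset3I$ ensures that its components are smooth. The invariant volume form of $G$ trivializes the canonical bundle. Each component is a bundle over $A_0$, whose fiber is the projective toric manifold of the Weyl fan of type $A_r$. The complex subspace $\Pi(0)K_\RR\cap\ii\Pi(0)K_\RR$ defines a flat unitary connection on $G_0\to A_0$. So the components are flat bundles with structure group $I\otimes S^1$, and hence K\"ahler.
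\qed

\section{Smooth fillings and examples}
\label{examples}

Whether a smooth filling exists can be read off from any semistable model.

\begin{corollary}
\label{good reduction}
For a semistable degeneration of K3 surfaces or of complex tori, the following are equivalent:
\begin{enumerate}
\item The monodromy on cohomology is trivial.
\item The degeneration is equivalent to a smooth family over $\Delta$.
\item Some component $Y_i$ carries a nonzero holomorphic form of top degree.
\end{enumerate}
\end{corollary}
\proof
If $N=0$, the proofs of Theorems~\ref{main K3} and \ref{main tori} give smooth families without further base change. So (i) and (ii) are equivalent. In this case a generator of $f_*\omega_{\foX/\Delta}$ has bounded $L^2$-norm on the fibers. So it vanishes along the double locus, but not on all of $X_0$. This gives (iii).

Conversely, a form as in (iii) defines a class with compact support on $Y_i^\circ$, and hence a class $\varphi$ on $X_t$ with $\varphi\cup\bar\varphi\neq0$. By Lemma~\ref{variation}, the products of $\varphi$ and $\bar\varphi$ with the image of $T-1$ are zero. For K3 surfaces we get a positive plane in $\ker N$, which excludes types II and III. For tori, a nonzero class in $(T-1)H^1$ would divide both $\varphi$ and $\bar\varphi$ in the exterior algebra, which is impossible.
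\qed

\medskip
Our first example shows why equivalence cannot be replaced by bimeromorphic equivalence. Examples of this kind go back to Ueno \cite{Ue} and Nishiguchi \cite{Ni}. Let $C$ and $E=\CC^*/\langle\alpha\rangle$ be elliptic curves. Blow up a point in the central fiber of $C\times\Delta$, with exceptional curve $R$. Let $\foX$ be the principal $E$-bundle associated to the line bundle $\O(R)$. This is a semistable degeneration, equivalent to the product $C\times E\times\Delta$. Its central fiber consists of a primary Kodaira surface of degree $1$ and a Hopf surface. Neither is ruled. So both survive in every semistable bimeromorphic model, even after base change.

The vanishing circle of the double curve is homologous in $C\times E$ to the unit circle in $E$, up to sign. Hence $W_1=\RR[E]$, although $N=0$. So the filtrations $W$ and $M$ can indeed differ. This phenomenon is the reason for the second half of Proposition~\ref{estimates}.

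\medskip
The second example shows that in Theorem~\ref{Torelli} it is essential that both families extend properly. Take a smooth family of K3 surfaces over $\Delta$ with nonconstant period $\psi(t)$ and $\NS(X_0)=0$. There is a real isotropic class $v$ orthogonal to $\psi(0)$, but not to all $\psi(t)$. Lines spanned by roots accumulate at every real isotropic line. By Hurwitz's Theorem there are points $t_j\to0$, $t_j\neq0$, whose fibers contain $(-2)$-curves. These curves do not move in the family. Perform an elementary modification \cite{BR} in one curve in each of these fibers. We obtain a smooth family of K3 surfaces over $\Delta^*$ with trivial monodromy, whose period map extends to $\Delta$. Its effective roots differ from the original ones at each $t_j$. By the proof of Theorem~\ref{Torelli}, it is not the restriction of any degeneration.

\begin{thebibliography}{99}

\bibitem{AE} V.~Alexeev, P.~Engel: Compact moduli of K3 surfaces. Ann.\ of Math.\ 198 (2023), 727--789.

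\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven: Compact complex surfaces. Second edition, Springer, Berlin, 2004.

\bibitem{BJ} S.~Boucksom, M.~Jonsson: Tropical and non-Archimedean limits of degenerating families of volume forms. J.\ \'Ec.\ polytech.\ Math.\ 4 (2017), 87--139.

\bibitem{Bu} N.~Buchdahl: On compact K\"ahler surfaces. Ann.\ Inst.\ Fourier 49 (1999), 287--302.

\bibitem{BR} D.~Burns, M.~Rapoport: On the Torelli problem for k\"ahlerian K-3 surfaces. Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 8 (1975), 235--273.

\bibitem{Ch} K.-W.~Chen: On the Hodge structures of global smoothings of normal crossing varieties. arXiv:2404.19229.

\bibitem{Cl69} C.~H.~Clemens: Picard--Lefschetz theorem for families of nonsingular algebraic varieties acquiring ordinary singularities. Trans.\ Amer.\ Math.\ Soc.\ 136 (1969), 93--108.

\bibitem{Cl77} C.~H.~Clemens: Degeneration of K\"ahler manifolds. Duke Math.\ J.\ 44 (1977), 215--290.

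\bibitem{Fr} R.~Friedman: Global smoothings of varieties with normal crossings. Ann.\ of Math.\ 118 (1983), 75--114.

\bibitem{Fr2} R.~Friedman: Base change, automorphisms, and stable reduction for type III K3 surfaces. In: The birational geometry of degenerations, Progr.\ Math.\ 29, Birkh\"auser, Boston, 1983, 277--298.

\bibitem{FS} R.~Friedman, F.~Scattone: Type III degenerations of K3 surfaces. Invent.\ Math.\ 83 (1986), 1--39.

\bibitem{GJ} J.~Galindo Jim\'enez: Kulikov--Persson--Pinkham theorem via smoothing of dlt models. arXiv:2503.20669.

\bibitem{Ga} P.~Gauduchon: Le th\'eor\`eme de l'excentricit\'e nulle. C.\ R.\ Acad.\ Sci.\ Paris 285 (1977), 387--390.

\bibitem{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford, B.~Saint-Donat: Toroidal embeddings I. Lecture Notes in Math.\ 339, Springer, Berlin, 1973.

\bibitem{KLSV} J.~Koll\'ar, R.~Laza, G.~Sacc\`a, C.~Voisin: Remarks on degenerations of hyper-K\"ahler manifolds. Ann.\ Inst.\ Fourier 68 (2018), 2837--2882.

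\bibitem{Ku} V.~Kulikov: Degenerations of K3 surfaces and Enriques surfaces. Math.\ USSR Izv.\ 11 (1977), 957--989.

\bibitem{La} A.~Lamari: Courants k\"ahl\'eriens et surfaces compactes. Ann.\ Inst.\ Fourier 49 (1999), 263--285.

\bibitem{Li} Y.~Li: Uniform Skoda integrability and Calabi--Yau degeneration. Anal.\ PDE 17 (2024).

\bibitem{Mu} D.~Mumford: An analytic construction of degenerating abelian varieties over complete rings. Compositio Math.\ 24 (1972), 239--272.

\bibitem{Ni} K.~Nishiguchi: Degeneration of K3 surfaces. J.\ Math.\ Kyoto Univ.\ 28 (1988), 267--300.

\bibitem{PP} U.~Persson, H.~Pinkham: Degeneration of surfaces with trivial canonical bundle. Ann.\ of Math.\ 113 (1981), 45--66.

\bibitem{Sch} W.~Schmid: Variation of Hodge structure: the singularities of the period mapping. Invent.\ Math.\ 22 (1973), 211--319.

\bibitem{SS} S.~Schr\"oer, B.~Siebert: Irreducible degenerations of primary Kodaira surfaces. In: Complex geometry (G\"ottingen, 2000), Springer, Berlin, 2002, 193--222.

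\bibitem{St} J.~Steenbrink: Limits of Hodge structures. Invent.\ Math.\ 31 (1976), 229--257.

\bibitem{Ue} K.~Ueno: Degeneration of elliptic surfaces, and certain non-K\"ahler manifolds. In: Classification of algebraic and analytic manifolds, Progr.\ Math.\ 39, Birkh\"auser, Boston, 1983.

\end{thebibliography}

\end{document}
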